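# A short proof of the structure theorem for cylindrical martingale-valued measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambronero, Campos, Fonseca-Mora and Mena constructed the quadratic variation $\langle\!\langle M\rangle\!\rangle$ of a cylindrical orthogonal martingale-valued measure $M$, and represented its covariation as $Q_M\,d\langle\!\langle M\rangle\!\rangle$. We give a short proof, based on scalar Radon–Nikodym derivatives with respect to one deterministic measure. It also shows that their sequential boundedness hypothesis always holds. We then derive their stochastic integral and their existence and uniqueness theorem for SPDEs, with corrections to the statements that we show are necessary.

## 1. The theorem

### Setting

Fix a filtered probability space satisfying the usual conditions, with predictable σ-field $\mathcal P$. Let $E\neq\{0\}$ be a separable real Banach space (the space $X^*$ of [1]). Let $U$ be a Borel subset of $\mathbb R$ (in [1], a homeomorphic copy of one). Let $\mathcal A$ be a ring of Borel subsets of $U$ that contains all Borel subsets of some Borel sets $U_n\uparrow U$.

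A *cylindrical orthogonal martingale-valued measure* assigns to each $A\in\mathcal A$ and $x\in E$ a real càdlàg square-integrable martingale $M(A)x$, null at $0$, such that:

- **(M1)** $x\mapsto M_t(A)x$ is linear and continuous in probability;
- **(M2)** $A\mapsto M_t(A)x$ is countably additive in $L^2$;
- **(M3)** $\langle M(A)x,M(A')x\rangle=0$ whenever $A\cap A'=\emptyset$.

This covers [1, Definition 4.1]. That definition phrases (M2) through an exhaustion $V_n\uparrow U$, which might depend on $(t,x)$. However, $\gamma(A)=\mathbb E|M_t(A)x|^2$ is then additive by (M3) and is the increasing limit of the measures $\gamma(A\cap V_n)$. So $\gamma$ is countably additive, which gives (M2).

By (M1) and the closed graph theorem, $M_t(A):E\to L^2$ is bounded.

Our random measures live on $(0,\infty)\times U$, since the intensities in [1] do not charge time $0$. A function of $(\omega,t,u)$ is *predictable* if it is $\mathcal P\otimes\mathcal B(U)$-measurable. A random measure $\lambda$ is *predictable* if the process $\int_{(0,t]\times U}f\,d\lambda$ is predictable for every predictable $f\geq0$. Its *Doléans measure* is $C\mapsto\mathbb E\int1_C\,d\lambda$, defined on predictable sets. A null set of this measure has, almost surely, a $\lambda$-null section.

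An *intensity* $\nu_x$ is a random measure with
$$\nu_x((0,t]\times A)=\langle M(A)x\rangle_t\quad\text{a.s., for each }t\text{ and }A\in\mathcal A .$$
It is a.s. unique, because the sets $(0,t]\times(U_n\cap(-\infty,r])$ with $t,r$ rational form a countable generating π-system.

A *majorant* is a random measure $\zeta$, possibly infinite, such that $\nu_x\le\zeta$ a.s. for each unit vector $x$. A *quadratic variation* is a minimal majorant that is a.s. finite on each $(0,t]\times A$, $A\in\mathcal A$ [1, Definition 5.3]. The supremum of a family of measures means the least measure dominating them all.

**Theorem 1.** Let $M$ satisfy (M1)–(M3), and let $(x_n)$ be any dense sequence in the unit sphere of $E$.

**(a)** The intensities exist and are predictable. There is a least majorant $\eta$. It is predictable and equals $\sup_n\nu_{x_n}$ a.s. Hence $M$ has a quadratic variation if and only if this supremum is a.s. finite on each $(0,t]\times A$, $A\in\mathcal A$. In that case $\langle\!\langle M\rangle\!\rangle=\eta$ is the only one.

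Suppose now that $M$ has a quadratic variation.

**(b)** There is a field $Q=Q(\omega,t,u)$ of bounded, symmetric, positive semidefinite bilinear forms on $E$ (equivalently, operators $E\to E^*$) with the following properties. Each $Q(x,y)$ is predictable. Almost surely, $\|Q\|=1$ $\eta$-a.e. For all $x,y,t$ and $A\in\mathcal A$, almost surely,
$$\nu_x=Q(x,x)\,\eta,\qquad \langle M(A)x,M(A)y\rangle_t=\int_{(0,t]\times A}Q(x,y)\,d\eta. \tag{1}$$

**(c)** Suppose that $\sup_{A\in\mathcal A}\eta((0,T]\times A)<\infty$ a.s. Then there is an a.s. unique random measure $\alpha$ on $(0,T]\times U$, with values in the bounded bilinear forms and countably additive in norm, such that
$$\alpha((0,t]\times A)(x,y)=\langle M(A)x,M(A)y\rangle_t\quad\text{a.s., for each }t,A,x,y.$$
Almost surely, for all $C,x,y$ simultaneously,
$$\alpha(C)(x,y)=\int_CQ(x,y)\,d\eta,\qquad\|\alpha(C)\|\le\eta(C). \tag{2}$$

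**(d)** Almost surely, for all $t$ and all Borel $A\subset U$,
$$\eta((0,t]\times A)=\sup_\Pi\sum_{C\in\Pi}\sup_n\nu_{x_n}(C).$$
Here $\Pi$ runs over the products of a finite partition of $(0,t]$ at rational points with a finite Borel partition of $A$.

### Previous work and what is new

Walsh [12, Chapter 2] constructed the intensities. Veraar and Yaroslavtsev [11] introduced the quadratic variation as a supremum of measures, together with the density $Q$, for continuous cylindrical local martingales.

Theorem 1 is the central result of [1], where it appears as Theorems 5.8, 5.10, 5.16, 5.20 and 5.21 under an additional "sequential boundedness" hypothesis. The later papers [2, 3, 4] quote it from there, and I know of no other proof. The proof in [1] has five stages:

1. Walsh's pathwise regularisation produces the intensities (Theorem 3.6 and Appendix A).
2. Results on suprema and comparison of random measures produce $\eta$ (§2.2 and Theorems 3.9, 5.8, 5.10).
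3. Comparison of random signed measures and the Kunita–Watanabe inequality produce $\alpha$ on a ring (Theorem 3.11 and Lemmas 5.17–5.19).
4. The Carathéodory–Hahn–Kluvánek theorem extends $\alpha$.
5. The vector measure $\alpha$ is differentiated for each $\omega$, and a separate approximation argument recovers predictability.

We reverse the order and **differentiate first**. One deterministic measure on the predictable σ-field dominates all the covariations, giving scalar densities $q(x,y)$ with respect to one random measure $\lambda$. Then
$$\eta=\|q\|\,\lambda,\qquad Q=q/\|q\|.$$
The densities are predictable by construction, and comparing random measures reduces to comparing functions. No vector measure is extended or differentiated. The proof includes the existence of the intensities and uses no result of [1], [11] or [12]. It needs no sequential boundedness, and constructs $Q$ without the extra finiteness assumption in (c).

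The ingredients are classical. Métivier and Pellaumail [10] obtain covariance operators by differentiating Doléans measures. A common increasing process and disintegration are the usual tools for compensators and characteristics [9, Chapter II]. Countable rational subspaces and the formula for a supremum of densities are used in [11].

Section 2 proves Theorem 1. Sections 3 and 4 derive the other two principal results of [1], the Itô isometry and well-posedness. Those two statements need corrections, as the examples in Section 5 show.

## 2. Proof of Theorem 1

From stochastic calculus we need only three facts [9, §§I.3–I.4]:

- Real square-integrable martingales have predictable brackets.
- The Stieltjes integral of a nonnegative predictable process against a predictable increasing process is predictable.
- An integrable predictable increasing process $a$, null at $0$, is determined by its Doléans measure $P\mapsto\mathbb E\int1_P\,da$ on $\mathcal P$.

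We also use the standard construction of conditional distributions, in the following form (cf. [8, Appendix 8]).

**Lemma 2.** Let $(Z,\mathcal Z)$ be a measurable space and $V\subset\mathbb R$ a Borel set. Let $\beta:\mathcal Z\times\mathcal B(V)\to[0,\infty)$ be a measure in each variable. Then there is a kernel $K$ of mass at most one such that
$$\beta(P,A)=\int_PK(z,A)\,\beta(dz,V).$$
In particular, $\beta$ extends to a finite measure on $\mathcal Z\otimes\mathcal B(V)$.

*Proof.* For rational $r$, let $f_r$ be the density of $\beta(\cdot,V\cap(-\infty,r])$ with respect to $\beta(\cdot,V)$. Off one null set, $r\mapsto f_r(z)$ is increasing and right-continuous on $\mathbb Q$, with limits $0$ and $1$. Indeed, these are countably many conditions, and each monotone limit is identified by integrating it.

Let $K(z,\cdot)$ be the law with this distribution function, and put $K=0$ on the null set. It is a kernel by the monotone class theorem. For fixed $P$, the measures $\beta(P,V\cap\cdot)$ and $\int_PK(z,\cdot)\,\beta(dz,V)$ agree on rational half-lines, so they are equal. ∎

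### Step 1. A common density

We construct a predictable random measure $\lambda$, with σ-finite Doléans measure $m$, and predictable functions $q(x,y)$ such that:

- **(i)** $q$ is symmetric, bilinear and positive semidefinite, each relation holding $m$-a.e.;
- **(ii)** if $y_k\to x$, then $q(y_k,y_k)\to q(x,x)$ $m$-a.e. along a subsequence;
- **(iii)** $q(x,x)\lambda$ is an intensity $\nu_x$.

First work on one cell $(i-1,i]\times V$, where $V=U_j\setminus U_{j-1}$ and $U_0=\emptyset$. For predictable $P\subset\Omega\times(i-1,i]$ and Borel $A\subset V$, put
$$\beta_x(P,A)=\mathbb E\int1_P\,d\langle M(A)x\rangle\le\mathbb E|M_i(A)x|^2 .$$
This is a measure in $P$. It is additive in $A$ by (M3), and countably additive by the displayed bound and (M2). Lemma 2 extends it to a measure $m_x$, of mass at most $c\|x\|^2$ with $c=\|M_i(V)\|^2_{E\to L^2}$.

The signed measures $m_{x,y}=\frac14(m_{x+y}-m_{x-y})$ satisfy
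$$m_{x,y}(P\times A)=\mathbb E\int1_P\,d\langle M(A)x,M(A)y\rangle .$$
Finite signed measures are determined by their values on these rectangles. Hence $m_{x,y}$ is symmetric and bilinear in $(x,y)$, and $m_{x,x}=m_x$. Its total variation is at most $2c$ for unit vectors, so it is continuous in $(x,y)$ for the total variation norm.

Choose $(e_k)$ dense in the unit sphere, and set
$$m=\sum_k2^{-k}m_{e_k},\qquad a=\sum_k2^{-k}\langle M(V)e_k\rangle .$$
By continuity and homogeneity, every $m$-null set is null for all $m_x$. So we may define
$$q(x,y)=\frac{dm_{x,y}}{dm}.$$
This is a bounded, symmetric, positive bilinear map into $L^1(m)$, which gives (i) and (ii).

The marginal $m(\cdot\times V)$ is the Doléans measure of $a$ on $(i-1,i]$. Lemma 2, applied to $m$, therefore gives a predictable kernel $K$ such that
$$\lambda(dt,du)=da_t\,K(\omega,t,du)$$
is a predictable random measure with Doléans measure $m$. The predictable increasing processes
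$$\int_{(i-1,t]\times A}q(x,x)\,d\lambda\qquad\text{and}\qquad\langle M(A)x\rangle_t-\langle M(A)x\rangle_{i-1}$$
both have Doléans measure $m_x(\cdot\times A)$, so they coincide. This is (iii) on the cell.

Now define $\lambda$, $m$ and $q$ cell by cell. Property (i) persists, and (ii) follows by a diagonal argument. By (M3), the identity required in (iii) holds for $A\cap U_j$. It passes to any $A\in\mathcal A$ because the remainder $\langle M(A\setminus U_j)x\rangle_t$ tends to $0$ in $L^1$, by (M2).

### Step 2. The quadratic variation

Put
$$\rho=\sup_nq(x_n,x_n)\in[0,\infty],\qquad\eta=\rho\lambda .$$
By (ii), $q(x,x)\le\rho$ $m$-a.e. for each unit vector $x$. Thus $\eta$ is a predictable majorant. Applying this inequality to the terms of another dense sequence shows that $\rho$ does not depend on $(x_n)$, up to $m$-null sets.

For any measure $\lambda$ and measurable $f_n\ge0$,
$$\sup_n(f_n\lambda)=(\sup_nf_n)\lambda .$$
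Indeed, suppose $\zeta\ge f_n\lambda$ for all $n$. Splitting a set according to which of $f_1,\dots,f_N$ is largest gives $\zeta\ge(\max_{n\le N}f_n)\lambda$, and we let $N\to\infty$.

Hence $\eta=\sup_n\nu_{x_n}$ a.s., so $\eta$ lies below every majorant. This proves (a).

### Step 3. The operator density

Suppose that $\eta$ is a quadratic variation. Then $\rho<\infty$ $m$-a.e.

Let $D$ be a countable dense $\mathbb Q$-linear subspace of $E$. Off a single predictable $m$-null set, $q$ is a symmetric positive $\mathbb Q$-bilinear form on $D$, and
$$\sup_{x\in D\setminus\{0\}}\frac{q(x,x)}{\|x\|^2}=\rho<\infty .$$
At such points Cauchy–Schwarz gives $|q(x,y)|\le\rho\|x\|\|y\|$ on $D$. So $q$ extends by continuity to a symmetric positive bilinear form $\bar q$ on $E$, of norm exactly $\rho$. Put $\bar q=0$ on the null set.

Each $\bar q(x,y)$ is a pointwise limit of predictable functions. Approximating $x$ from $D$ and using (ii) gives $\bar q(x,x)=q(x,x)$ $m$-a.e. for every $x\in E$.

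Set $Q=\bar q/\rho$ where $\bar q\ne0$, and $Q=0$ elsewhere. The latter set is a.s. $\eta$-null. Then $Q(x,x)\eta=q(x,x)\lambda=\nu_x$, and polarisation gives (1). This proves (b).

### Step 4. Parts (c) and (d)

Since $U_n\uparrow U$, the hypothesis of (c) says that $\eta((0,T]\times U)<\infty$ a.s. Define $\alpha$ by the integral in (2). The bound $\|\alpha(C)\|\le\eta(C)$ is immediate, and it gives countable additivity in norm. By (1), $\alpha$ has the required values. Any other such measure a.s. agrees with $\alpha$ for $x,y\in D$ on a countable generating π-system, hence everywhere. This proves (c).

For (d), fix a typical $\omega$ and put $f_n=Q(x_n,x_n)$, so that $\sup_nf_n=1$ $\eta$-a.e. The inequality "$\ge$" is clear. The right side of (d) increases with $A$, so for "$\le$" we may assume $A\subset U_k$. Then $\eta$ is finite on $(0,t]\times A$.

Take refining partitions $\Pi_j$ of the stated form that generate the Borel sets of $(0,t]\times A$. Let $f_{n,j}$ be obtained by $\eta$-averaging $f_n$ over the members of $\Pi_j$. By martingale convergence, $f_{n,j}\to f_n$ a.e. Fatou's lemma gives
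$$\liminf_j\sum_{C\in\Pi_j}\sup_n\nu_{x_n}(C)=\liminf_j\int_{(0,t]\times A}\sup_nf_{n,j}\,d\eta\ge\eta((0,t]\times A).$$
This completes the proof of Theorem 1. ∎

**Remark.** For a unit vector $x$, (ii), (iii) and Fatou's lemma show that, almost surely, $\nu_x(C)\le\sup_n\nu_{x_n}(C)$ for all Borel $C$. So the sequential boundedness property [1, Definition 5.5] holds for every $M$. Fatou's lemma is used in the same way in [4] for stochastic integrals, whose densities are known in advance.

## 3. The stochastic integral

Let $E=H$ and $G\neq\{0\}$ be separable Hilbert spaces. Assume that $M$ has a quadratic variation $\eta$, and restrict time to $(0,T]$. The Doléans measure $\mu=\rho m$ of $\eta$ is σ-finite. View $Q$ as an operator on $H$. Each $Q^{1/2}h$ is predictable, by polynomial approximation of the square root on $[0,1]$.

The space $\Lambda^2$ of [1, Definition 6.4] consists of the fields of linear maps $\Phi:Q^{1/2}H\to G$ such that $\Phi Q^{1/2}$ belongs to $L^2(\mu;\mathrm{HS}(H,G))$, with the norm of that space. The map $\Phi\mapsto\Psi=\Phi Q^{1/2}$ identifies $\Lambda^2$ with the subspace of those $\Psi$ that vanish on $\ker Q$ a.e. This subspace is closed, as one sees from a.e. convergent subsequences. So $\Lambda^2$ is a Hilbert space.

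A *rectangle* is a set $R=\Gamma\times(r,s]\times A$ with $\Gamma\in\mathcal F_r$ and $A\in\mathcal A$. Write
$$M_t(R)h=1_\Gamma\big(M_{s\wedge t}(A)h-M_{r\wedge t}(A)h\big).$$
The proof of [1, Theorem 6.7] discards cross terms. This tacitly uses the following stronger form of (M3):

- **(M3′)** $\langle M(A)h,M(A')h'\rangle=0$ for all $h,h'$ whenever $A\cap A'=\emptyset$.

**Theorem 3** (cf. [1, Theorems 6.7–6.9]). Assume (M3′). The integrands $1_RL$, with $L\in\mathrm{HS}(H,G)$, span a dense subspace of $\Lambda^2$. There is a unique continuous linear map $I$ from $\Lambda^2$ to the càdlàg square-integrable $G$-valued martingales null at $0$ such that
$$(I_t(1_RL),g)=M_t(R)L^*g\qquad(g\in G). \tag{3}$$
It satisfies
$$\mathbb E\|I_t(\Phi)\|^2=\|1_{(0,t]}\Phi\|_{\Lambda^2}^2 . \tag{4}$$
Conversely, if the integral defined by (3) satisfies (4) on finite sums of such integrands, then (M3′) holds on $[0,T]$.

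*Proof.* By (M3′), the bracket of $M(A)h$ and $M(A')h'$ is unchanged when both sets are replaced by $A\cap A'$. So the martingale property and (1) give
$$\mathbb E\big[M_T(R)h\cdot M_T(R')h'\big]=\int_{R\cap R'}(Qh,h')\,d\mu .$$
Let $g\otimes h$ be the operator $v\mapsto(h,v)g$. The last identity says that the two families
$$1_R\,g\otimes h\in\Lambda^2\qquad\text{and}\qquad(M_T(R)h)\,g\in L^2(\Omega;G)$$
have the same inner products.

The first family is total. Suppose $\Phi$ is orthogonal to it, and put $\Psi=\Phi Q^{1/2}$. The function $(\Psi Q^{1/2}h,g)$ is integrable on each $\Omega\times(0,T]\times U_n$ and has integral zero on every rectangle, so it vanishes a.e. By separability, $\Psi Q^{1/2}=0$ a.e. Thus $\Psi$ vanishes on $(\ker Q)^\perp$ as well as on $\ker Q$, and $\Psi=0$.

The correspondence therefore extends to a linear isometry $\mathcal I:\Lambda^2\to L^2(\Omega;G)$. Put $I_t(\Phi)=\mathcal I(1_{(0,t]}\Phi)$, so that (4) holds. This is a càdlàg martingale on the span of the first family. By Doob's inequality it has such a version for every $\Phi$.

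For an orthonormal basis $(g_k)$ of $G$, we have $1_RL=\sum_k1_R\,g_k\otimes L^*g_k$. The terms are orthogonal, with summable squared norms $\mathbb E|M_T(R)L^*g_k|^2\le c_R\|L^*g_k\|^2$. So the series converges in $\Lambda^2$, and integrating it gives (3). Density and uniqueness follow from totality.

For the converse, polarise (4) with the integrands $g\otimes h$ on $\Gamma\times(r,s]\times A$ and $g\otimes h'$ on $\Gamma\times(r,s]\times A'$, where $A\cap A'=\emptyset$. This shows that $\langle M(A)h,M(A')h'\rangle$ has zero Doléans measure, so it vanishes. ∎

Write $g^*\Phi$ for the scalar integrand $h\mapsto(\Phi h,g)$. Checking on the total family gives
$$(\mathcal I(\Phi),g)=\mathcal I(g^*\Phi). \tag{5}$$

## 4. The evolution equation

Keep the assumptions of Theorem 3. Let $\mathsf A$ generate a $C_0$-semigroup $S$ on $G$, and let $\xi\in L^2(\mathcal F_0;G)$. We assume the following conditions, which are implied by those of [1, §7 and Assumption 7.7].

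The drift $B:[0,T]\times G\to G$ is Borel, $B(t,\cdot)$ is $C$-Lipschitz, and $\|B(t,0)\|\le C$. The field $F(t,u,v)Q^{1/2}$ is Hilbert–Schmidt and $\mathcal P\otimes\mathcal B(U)\otimes\mathcal B(G)$-measurable, and $F(\cdot,\cdot,0)\in\Lambda^2$. Almost surely, for all $t$ and all càdlàg paths $v,w$,
$$\int_{(0,t]\times U}\big\|(F(s,u,v_s)-F(s,u,w_s))Q^{1/2}\big\|_{\rm HS}^2\,d\eta\le C\int_0^t\|v_s-w_s\|^2ds. \tag{6}$$

Let $\mathcal V=L^2(\Omega\times(0,T],\mathcal P,\mathbb P\otimes dt;G)$, the class in which [1] proves uniqueness. Put $\Phi^X(s,u)=F(s,u,X_s)$. The *mild equation* at time $t$ is
$$X_t=\mathcal R(X)_t:=S(t)\xi+\int_0^tS(t-s)B(s,X_s)\,ds+\mathcal I\big(1_{(0,t]}S(t-\cdot)\Phi^X\big).$$
The *weak equation* at time $t$ requires, for every $g\in\operatorname{Dom}\mathsf A^*$,
$$(X_t,g)=(\xi,g)+\int_0^t\big[(X_s,\mathsf A^*g)+(B(s,X_s),g)\big]ds+(I_t(\Phi^X),g).$$
Both are meant almost surely. Finally, let
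$$J=\{t:\ 1_{\{t\}}F(\cdot,\cdot,0)\ne0\text{ in }\Lambda^2\}.$$
This set is countable. It is empty if $\eta(\{t\}\times U)=0$ a.s. for each $t$.

**Theorem 4** (cf. [1, Theorem 7.8]). There is a predictable $X\in\mathcal V$ satisfying both equations at every $t\notin J$. Every element of $\mathcal V$ satisfying either equation for a.e. $t$ equals $X$ in $\mathcal V$. No predictable process in $\mathcal V$ satisfies either equation at a time $t\in J$.

When $J=\emptyset$, this gives a mild and weak solution, unique in $\mathcal V$ up to modification. Solutions for different $T$ patch together by uniqueness.

*Proof.* **Borel paths.** We first extend (6) to Borel paths $v,w$. Fix $\omega$, and let $\theta$ be the time marginal of a finite measure equivalent to $\eta(\omega)$. By Lusin's theorem, $v$ and $w$ are continuous on increasing compact sets $K_n$ whose union has full $\theta$-measure.

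Extend their restrictions to $K_n$ continuously to $[0,T]$, multiply by $(1-j\operatorname{dist}(\cdot,K_n))^+$, and apply (6). Letting $j\to\infty$ gives (6) with the left integral restricted to $s\in K_n$. Now let $n\to\infty$.

It follows that $\Phi^X\in\Lambda^2$ for $X\in\mathcal V$, and that $\Phi^X$ depends only on the class of $X$ in $\mathcal V$.

**Predictability.** By dominated convergence, $Y_t=\mathcal R(X)_t$ is an adapted càdlàg curve in $L^2(\Omega;G)$. Its jump at $t$ is
$$\Delta_t=\mathcal I(1_{\{t\}}\Phi^X)=\mathcal I(1_{\{t\}}\Phi^0),$$
because replacing $X$ by $0$ at one time does not change its class. Thus $\Delta_t\ne0$ exactly when $t\in J$.

For each $n$, choose a finite partition such that $\|Y_t-Y_{t_i}\|_{L^2}\le2^{-n}$ on each $[t_i,t_{i+1})$. At every fixed $t>0$, the predictable processes $\sum_iY_{t_i}1_{(t_i,t_{i+1}]}$ converge a.s. to $Y_{t-}$. Their limit, set to $0$ where it does not exist, is a predictable version $\mathcal R^-(X)\in\mathcal V$ of these left limits.

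**The mild equation.** Put $\kappa=2(TC^2+C)\sup_{t\le T}\|S(t)\|^2$. By Cauchy–Schwarz, (4) and (6),
$$\mathbb E\|\mathcal R(X)_t-\mathcal R(X')_t\|^2\le\kappa\int_0^t\mathbb E\|X_s-X'_s\|^2ds .$$
As in [1], integrate against an exponential weight. For the equivalent squared norm $\int_0^Te^{-2\kappa t}\,\mathbb E\|X_t\|^2dt$, the map $\mathcal R^-$ multiplies squared distances by at most $1/2$. So it has a unique fixed point $X\in\mathcal V$. The representative $\mathcal R^-(X)$, with $X_0=\xi$, satisfies the mild equation at every $t\notin J$.

**The weak equation.** Take any $X\in\mathcal V$ and put $Y=\mathcal R(X)$, using the version $\mathcal R^-(X)$ inside time integrals. Let $\Sigma(t)v=\int_0^tS(r)v\,dr$. The bounded operator $\mathcal I$ commutes with Bochner integrals. By the ordinary Fubini theorem, these integrals may be computed pointwise in our $L^2$ spaces. Hence
$$\int_0^tY_r\,dr=\Sigma(t)\xi+\int_0^t\Sigma(t-s)B(s,X_s)\,ds+\mathcal I\big(1_{(0,t]}\Sigma(t-\cdot)\Phi^X\big).$$
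Pair with $\mathsf A^*g$, and use (5) and $(\Sigma(t)v,\mathsf A^*g)=(S(t)v-v,g)$. This gives
$$(Y_t,g)=(\xi,g)+\int_0^t\big[(Y_s,\mathsf A^*g)+(B(s,X_s),g)\big]ds+(I_t(\Phi^X),g). \tag{7}$$
In particular, the fixed point satisfies the weak equation at every $t\notin J$.

Conversely, suppose $X\in\mathcal V$ satisfies the weak equation for a.e. $t$. We use Ball's uniqueness argument [6]. For an event $\Gamma$, put $z(t)=\mathbb E[1_\Gamma(X_t-Y_t)]$. By (7),
$$(z(t),g)=\int_0^t(z(s),\mathsf A^*g)\,ds\quad\text{for a.e. }t.$$
So the $C^1$ function $w(t)=\int_0^t\int_0^sz(r)\,dr\,ds$ satisfies $(w'(t),g)=(w(t),\mathsf A^*g)$ for all $t$ and $g$. Since $\mathsf A^{**}=\mathsf A$, this means $w'=\mathsf Aw$.

Then $s\mapsto S(t-s)w(s)$ has derivative zero, so $w(t)=S(t)w(0)=0$. Thus $\mathbb E[1_\Gamma\int_0^t(X_s-Y_s)\,ds]=0$ for all $\Gamma$ and $t$. Hence $X=\mathcal R^-(X)$ in $\mathcal V$, and $X$ is the fixed point.

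**Times in $J$.** If $X$ is predictable, everything in either equation at time $t$ is $\mathcal F_{t-}$-measurable, except possibly the contribution of $\Delta_t$. Either equation would therefore make $\Delta_t$ measurable for $\mathcal F_{t-}$. But $\Delta_t$ is the jump of a square-integrable martingale at a fixed time, so $\mathbb E[\Delta_t\mid\mathcal F_{t-}]=0$. Hence $\Delta_t=0$ and $t\notin J$. ∎

These proofs use neither the radonification theorem of [5] nor the general stochastic Fubini theorem of [1, §6.4]. For the standard semigroup facts, see [7].

## 5. Why the qualifications in Theorems 3 and 4 are needed

**(M3) does not imply the isometry.** Let $H=\mathbb R^2$, $G=\mathbb R$ and $U=\{1,2\}$. Let $W$ be a planar Brownian motion, and let $h^\perp$ be $h$ rotated by a right angle. Put
$$M_t(\{1\})h=(W_t,h),\qquad M_t(\{2\})h=(W_t,h^\perp).$$
Then (M1)–(M3) hold, $\eta$ is Lebesgue measure times counting measure, and $Q$ is the identity. Consider the integrand equal to $(h^\perp,\cdot)$ at $u=1$ and to $-(h,\cdot)$ at $u=2$. Its integral is $0$, while its squared norm is $2T\|h\|^2$. So [1, Theorem 6.7] fails as printed. By its converse part, Theorem 3 covers every case in which that isometry is true.

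**The set $J$ can be nonempty.** Let $H=G=\mathbb R$, let $U$ be a point, and let $M_th=h\varepsilon1_{\{t\ge1\}}$ in its natural filtration, where $\varepsilon$ is a fair random sign. Take $T\geq1$, $\mathsf A=0$, $B=0$, $F=1$ and $\xi=0$. The hypotheses of [1, Theorem 7.8] hold. But the equation forces $X_1=\varepsilon$, which is impossible for a predictable process.

**Mild uniqueness needs an integrability class.** On $G=\ell^2$, take $\mathsf A=\operatorname{diag}(-2^n)$, $(Bv)_n=v_{n+1}$, $F=0$ and $\xi=0$. Let $p_n$ be the continuous density of $\sum_{k\ge n}\tau_k$, where the $\tau_k$ are independent exponential variables of rate $2^k$. Then
$$p_n(t)=2^n\int_0^te^{-2^n(t-s)}p_{n+1}(s)\,ds\le2^ne^{-2^nt}\prod_{j\ge1}(1-2^{-j})^{-1}.$$
The functions $v_n=2^{n(n-1)/2}p_n$ therefore satisfy
$$v_n(t)=\int_0^te^{-2^n(t-s)}v_{n+1}(s)\,ds,\qquad\sum_nv_n(t)<\infty .$$
By positivity, the Bochner integral in the mild equation converges. So $v$ is a nonzero mild solution starting at $0$, in the sense of [1, Definition 7.2], alongside the zero solution.
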